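\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Ex}{\mathcal{E}}

\begin{document}
\title{Relaxation times and optimal resetting\\ in models with entropy barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two balls-in-boxes models with entropy barriers are studied under energy-preserving resetting. Their relaxation was previously described at infinite size, in a continuum approximation and in an adiabatic approximation. Here the time to reach the ground state is derived rigorously from the dynamics of $N$ particles. In the model with indistinguishable particles, resetting at a constant rate $r$ lowers its mean from $(N-1)/2$ to $r^{-1}\log_2\ln N+O(1)$. The best mean time achievable with $n$ resets is $N^{2^{-n}}$, up to absolute constant factors. In the zero-temperature backgammon model the mean is $\pi^2N/(6r)+(1-\frac{3}{2r})\ln N+O(1)$. The adiabatic approximation gives the correct leading growth of the density but not its logarithmic correction. The limit law of the relaxation time is obtained uniformly in $r$, and it undergoes infinitely many transitions at exponentially small rates. Any protocol that relaxes the backgammon model in subexponential mean time uses at least $(\pi^2/6-o(1))N$ resets on average, and constant-rate resetting attains this bound.
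\end{abstract}

\tableofcontents

\section{Introduction}

Stochastic resetting shortens first-passage times by cutting off long excursions. The basic example is a diffusing particle on a half-line, whose mean absorption time becomes finite under resetting \cite{EM} (see \cite{review} for a review). First-passage problems with resetting have also been studied for lattice walks \cite{HM}, for the Ehrenfest chain \cite{catastrophes}, and for groups of independent walkers \cite{BMS,LYL}.

Entropy barriers provide an interacting system in which long excursions dominate. In Ritort's backgammon model \cite{Ritort} at zero temperature, the energy decreases only when a particle that is alone in its box moves, and such particles become very rare \cite{FR,GL}. Godr\`eche, Bouchaud and M\'ezard \cite{GBM} mapped this model (model A) and a faster variant (model B) to random walks. With $N$ particles, the last two boxes of model A take of order $2^N$ moves to merge \cite{Lipowski,MK} (see \cite{Destainville} for spectral bounds with more boxes). Model B is a gambler's ruin with $N$ players, which lasts $N(N-1)/2$ moves on average \cite{Ross}.

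Grange \cite{Grange} proposed to reset these models at constant energy, and treated them at infinite size. For model B, reset at a rate $r$ times the density, a continuum approximation gave the relaxation time $(e^{\sqrt r}-1)/r$, with infinitely many resets accumulating at that time. For model A, reset at a constant rate, an adiabatic approximation gave an equation for the density, which was integrated numerically. We know of no later treatment. In this paper we remove both approximations and follow a finite system to its ground state. We also determine how many resets are needed by any protocol, including protocols that observe the whole configuration.

Section 2 defines the models and the protocols. Section 3 concerns model B. We obtain the exact limit of the relaxation time for the prescription of \cite{Grange} (Eq.~\ref{perpetuity}), the optimal time with a given number of resets (Eq.~\ref{budget}), and a doubly logarithmic time at constant rate (Eq.~\ref{loglog}). Section 4 concerns model A. We expand the mean time to reach any energy up to a bounded error (Eq.~\ref{twoTerms}), find the law of the relaxation time at all rates (Eq.~\ref{uniformLaw}), and show that constant-rate resetting uses asymptotically the fewest resets (Eq.~\ref{optimalA}).

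\section{Description of the models}

\subsection{Balls-in-boxes models of finite size}

There are $N\geq3$ particles in $N$ boxes, initially one in each. Let $x_i$ be the number of particles in box $i$, and $n_j$ the number of boxes with $j$ particles. Non-empty boxes are called active, and $M$ is their number. The density in active boxes is $\lambda=N/M$ and the energy is $-1+1/\lambda$. We call
\begin{equation}
k:=M-1
\end{equation}
the \emph{level} of the configuration.

Moves occur at the points of a Poisson process of rate $N$ in the real time $\tau$, so that the unit of time is that of \cite{Grange}. In model A the moving particle is uniform among all particles. In model B it is taken from a box that is uniform among the active boxes. In both models it goes to one of the $k$ other active boxes, chosen uniformly. The level never increases. The process stops at the \emph{relaxation time} $T$, when it reaches the ground state $k=0$.

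\subsection{Resetting protocols}

The reset of \cite{Grange} replaces the occupation numbers of the active boxes by
\begin{equation}\label{standard}
(\underbrace{1,\dots,1}_{k},\,N-k).
\end{equation}
We call this the \emph{standard configuration} of level $k$. The initial configuration is standard. \emph{Constant-rate resetting} applies this reset at the points of an independent Poisson process of rate $r>0$ in real time.

Our lower bounds hold for a larger class. A \emph{protocol} chooses resetting times, finitely many in any bounded interval. At each of them it redistributes the particles among the active boxes in any way that leaves all of them active. Its choices may depend on the whole past and on independent randomness. We write $K$ for the number of resets before $T$, and $\av{\cdot}$ for the expectation. Under constant-rate resetting, optional stopping gives
\begin{equation}\label{Wald}
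\av{K}=r\av{T}.
\end{equation}
We will repeatedly use Dynkin's formula. For a finite Markov chain with generator $\Lop$, a function $F$ of its state, and a stopping time $\sigma$ of finite mean, it reads
\begin{equation}\label{Dynkin}
\av{F(\sigma)}-\av{F(0)}=\av{\int_0^\sigma \Lop F\,d\tau}.
\end{equation}

\section{Model B under resetting}

\subsection{Random-walk estimates between resets}

As in \cite{GBM,Grange}, define a second time variable by $dt=\lambda\,d\tau$. In this time, each active box sends a particle to each other active box at rate $1/k$. A box with $0<x_i<N$ thus gains and loses particles at unit rates, whatever the other boxes contain. Between resets, each $x_i$ is exactly a symmetric random walk stopped at $0$ and $N$, although the walks are not independent. Once the ground state is reached, we freeze the configuration and $\tau$, and let $t$ run on.

Let $Q(t)$ be the probability that an unstopped walk started at $1$ has not hit $0$ by time $t$, and let $I(t)=\int_0^tQ(t')dt'$. The reflection principle gives
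\begin{equation}
Q(t)=\frac1\pi\int_0^\pi e^{-2t(1-\cos\omega)}(1+\cos\omega)\,d\omega
=\frac{4}{\pi\sqrt t}\int_0^{\sqrt t}e^{-4p^2}\sqrt{1-p^2/t}\,dp .
\end{equation}
Hence $tQ(t)^2$ increases to $1/\pi$. As $Q(t)\geq e^{-t}$, the value $Q=1/2$ is not reached before $t=\ln2$. It follows that
\begin{equation}\label{Qbounds}
Q(t)\leq\frac1{\sqrt{\pi t}},\qquad I(t)\leq2\sqrt{\frac t\pi},\qquad tQ(t)^2\geq\frac16\ \text{ if }Q(t)\leq\frac12 .
\end{equation}

Let us run the model without resets from any configuration with $M=k+1$ active boxes. Each of them is still active at time $t$ with probability at least $Q(t)$. These events are pairwise negatively correlated. To see this, let $P_{t'}(x)$ be the probability that the stopped walk is non-zero at time $t$, given that it is at $x$ at time $t'\leq t$. This is a non-decreasing function of $x$, and each $P_{t'}(x_i(t'))$ is a martingale. The martingales of two boxes jump together only when a particle passes between these boxes, and then they jump in opposite directions. Their product is therefore a supermartingale, which proves the claim. Consequently
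\begin{equation}\label{meanVar}
\av{M(t)}\geq MQ(t),\qquad \mathrm{Var}\,M(t)\leq\av{M(t)} .
\end{equation}

Suppose now that the starting configuration is standard. Then $k(t)$ is at most the number of boxes with $0<x_i(t)<N$ among the first $k$ boxes of Eq.~\ref{standard}. Moreover $d\tau/dt=M(t)/N\leq2k(t)/N$ before the ground state. Hence
\begin{equation}\label{stdBounds}
\av{k(t)}\leq kQ(t),\qquad\av{\tau(t)}\leq\frac{2k}{N}I(t).
\end{equation}

Finally, $\sum_ix_i^2-2N\tau$ is a martingale, so the mean real time to the ground state without resets is $(N^2-\sum_ix_i^2)/(2N)$, as in \cite{Ross}. At a given level the standard configuration maximises $\sum_ix_i^2$, and its mean time is $k(2N-k-1)/(2N)$. Without resets we therefore have
\begin{equation}\label{lastStage}
\av{T}\geq k/2\ \text{ from any configuration},\qquad\av{T}\leq k\ \text{ from the standard one}.
\end{equation}

\subsection{Resetting at a rate proportional to the density}

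In \cite{Grange} the resets occur at rate $r$ in the time $t$. Let $\chi_0,\chi_1,\dots$ be the independent exponential intervals between them. For $t$ in interval number $j$, put
\begin{equation}
u(t)=Q(\chi_0)\cdots Q(\chi_{j-1})\,Q(t-\chi_0-\dots-\chi_{j-1}).
\end{equation}
Condition on the $\chi_j$. A time $t$ after a standard configuration with $M$ active boxes, and before the next reset, the number of active boxes has mean between $MQ(t)$ and $MQ(t)+1$, and variance at most $N$ (Eqs~\ref{meanVar} and \ref{stdBounds}). By induction on $j$, $M(t)/N\to u(t)>0$ in probability, and $\av{k(t)}\leq Nu(t)$.

Let $z<1$ solve $z+z^{-1}=2+r$. It is the Laplace transform at $r$ of the hitting time of $0$ from $1$, so $\av{Q(\chi_0)}=1-z$ and $\av{I(\chi_0)}=(1-z)/r$. Summing a geometric series gives $\int_0^\infty\av{u(t)}dt=(1-z)/(rz)$.

Now $T=\int_0^\infty N^{-1}M(t)\mathbf 1_{k(t)\geq1}\,dt$. The mean absolute difference between this integrand and $u(t)$ tends to zero and is at most $3\av{u(t)}$. By dominated convergence, as $N\to\infty$,
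\begin{equation}\label{perpetuity}
\boxed{\;T\xrightarrow{\ L^1\ }\sum_{j\geq0}I(\chi_j)\prod_{i<j}Q(\chi_i),\qquad
\av{T}\to\frac12\left(1+\sqrt{1+\frac4r}\right).\;}
\end{equation}
The limit is at least $I(\chi_0)$, which is unbounded. The relaxation time thus remains random at infinite size, because all boxes share the same resetting times. Its mean is the known first-passage time of one lattice walker reset to a neighbour of the target (see \cite{HM}). It agrees with the continuum value $(e^{\sqrt r}-1)/r$ as $r\to0$, but decreases to $1$ as $r\to\infty$, where the continuum value diverges.

\subsection{Relaxation with a fixed number of resets}

Let $T_n^\ast$ be the infimum of $\av T$ over all protocols with $K\leq n$. The resets cut a trajectory into stages numbered $0,\dots,K$. Let $\xi_j$ be the real duration of stage $j$, and $M_j$ the number of active boxes at its start. For $j>K$ we set $\xi_j=0$ and $M_j=1$.

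We first construct a protocol. Suppose that $n$ resets suffice to relax from the standard configuration of any level $k$ in mean time at most $V_nk/N$. By Eq.~\ref{lastStage} we can take $V_0=N$. With one more reset, wait until $t=V_n/4$, reset to the standard configuration, and apply the previous protocol. By Eqs~\ref{Qbounds} and \ref{stdBounds}, the mean time is at most
\begin{equation}
\frac kN\left[2I(t)+V_nQ(t)\right]\leq\frac kN\sqrt{\frac{16V_n}{\pi}} .
\end{equation}
We can therefore take $V_n=(16/\pi)(\pi N/16)^{2^{-n}}$.

Conversely, take any protocol with $K\leq n$, and let $\mu_j=\av{M_j}$. For real $h\geq1$ define $\varphi(x)=h^2-(h-x)_+^2$. This function vanishes at $0$ and lies in $[2h-1,h^2]$ for $x\geq1$. Its second difference is at least $-2$, because $\varphi(x)+x^2$ is convex. Thus $\sum_i\varphi(x_i)+2N\tau$ is a submartingale during each stage, and
\begin{equation}
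(2h-1)\mu_j\leq h^2\mu_{j+1}+2N\av{T}.
\end{equation}
The choice $h=\mu_j/\mu_{j+1}$ gives $\mu_j^2/\mu_{j+1}\leq N(1+2\av T)$. Starting from $\mu_0=N$, we obtain $\mu_n\geq N(1+2\av T)^{1-2^n}$. No reset is left in stage $n$, so Eq.~\ref{lastStage} gives $\mu_n\leq1+2\av T$. Hence $1+2\av T\geq N^{2^{-n}}$. At least $N-1$ moves are needed, so $\av T\geq1/2$ and $1+2\av T\leq4\av T$. We have proved that, for all $N$ and all $n\geq0$,
\begin{equation}\label{budget}
\boxed{\;\frac14\,N^{2^{-n}}\leq T_n^\ast\leq\frac{16}{\pi}\,N^{2^{-n}} .\;}
\end{equation}
Up to constants, each additional reset takes the square root of the relaxation time. In particular, $\lceil\log_2\log_2N\rceil$ resets achieve $\av T\leq32/\pi$ at every size. A similar repeated squaring is familiar from parallel algorithms for finding a maximum \cite{Valiant}.

\subsection{Resetting at a constant rate in real time}

Put $n^\ast=\log_2\ln N$. We first bound $K$ from below for an arbitrary protocol, whose number of resets may now be random and unbounded.

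Consider a stage that starts with $M$ active boxes, and continue its evolution indefinitely without resets. For each $\ell\leq M/4$ of the form $2^i\sqrt N$, $i=0,1,\dots$, define $t_\ell$ by $Q(t_\ell)=2\ell/M$. Eq.~\ref{Qbounds} gives $t_\ell\geq M^2/(24\ell^2)$. Eq.~\ref{meanVar} and Chebyshev's inequality give $\Prob(M(t_\ell)\leq\ell)\leq2/\ell$. Call the stage good if $M(t_\ell)>\ell$ for all these $\ell$. Given the past, a stage fails to be good with probability at most $4/\sqrt N$.

Suppose stage $j$ is good, and let $\ell$ be the smallest number $2^i\sqrt N$ that is at least $M_{j+1}$. If $\ell\leq M_j/4$, the stage lasts beyond $t_\ell$, so $\xi_j\geq\ell t_\ell/N\geq M_j^2/(24N\ell)$. Otherwise $\ell\geq M_j^2/(4N)$. As $\ell\leq2\max(M_{j+1},\sqrt N)$, in both cases
\begin{equation}\label{squaring}
\frac{\max(M_{j+1},\sqrt N)}{N}\geq\frac{(M_j/N)^2}{48(1+\xi_j)} .
\end{equation}
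Let $J\leq K+1$ be the first index with $M_J\leq\sqrt N$. If all stages are good, taking logarithms in Eq.~\ref{squaring} and iterating yields
\begin{equation}
\tfrac12\ln N\leq2^JW,\qquad W:=\sum_{j\geq0}2^{-j-1}\ln\left[48(1+\xi_j)\right],
\end{equation}
so that $K\geq n^\ast-2-\log_2W$. When $K<n^\ast$ there are at most $n^\ast+1$ stages. Stages that are not good therefore contribute at most $4n^\ast(n^\ast+1)/\sqrt N$ to $\av{(n^\ast-K)_+}$. Applying Jensen's inequality twice, we obtain for every protocol
\begin{equation}\label{lowerK}
\av{(n^\ast-K)_+}\leq\log_2\ln\left[48(1+\theta)\right]+C,\qquad\theta:=\sup_j\av{\xi_j},
\end{equation}
with an absolute constant $C$. Since $\theta\leq\av T$, a bounded mean relaxation time requires $\av K\geq n^\ast-O(1)$.

We now turn to constant-rate resetting, for which $\theta\leq1/r$, and bound $K$ from above. Consider a stage that starts at level $k\geq1$ and ends at level $k'$. For $\ell,t>0$, the event $k'\geq\ell$ requires either a reset before the real time $\tau(t)$, or $k(t)\geq\ell$. By Eqs~\ref{Qbounds} and \ref{stdBounds}, with the choice $t=N/(4r\ell)$,
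\begin{equation}\label{tail}
\Prob(k'\geq\ell)\leq\frac{4rk}{N}\sqrt{\frac t\pi}+\frac{k}{\ell\sqrt{\pi t}}=k\sqrt{\frac{c}{N\ell}},\qquad c:=\frac{16r}{\pi}.
\end{equation}
Take $N\geq ce^3$. Define $Y=\ln(N/(ck))$ at levels $k\geq1$, and $Y=2\ln(N/c)$ in the ground state. By Eq.~\ref{tail}, the value $Y'$ at the end of the stage satisfies $\Prob(Y'\leq2(Y-p))\leq e^{-p}$ for all $p>0$. As $Y'\geq Y$, it stochastically dominates
\begin{equation}
Y''=\max\{Y,\,2(Y-\Ex)\},
\end{equation}
where $\Ex$ is exponential with mean one.

Suppose $Y\geq3$. The inequality $\log_2(1-p)\geq-2p$ on $[0,1/2]$ gives $\log_2Y''\geq\log_2Y+1-2\Ex/Y$. Moreover $1/Y-1/Y''\geq1/(3Y)$ on the event $\Ex\leq Y/4$, whose probability exceeds $1/2$. The increasing function $g(Y)=\log_2Y-12/Y$ therefore satisfies
\begin{equation}
\av{g(Y')}\geq g(Y)+1 .
\end{equation}
By optional stopping, the mean number of stages that start with $Y\geq3$ is at most $g(2\ln(N/c))-g(3)=n^\ast+O(1)$.

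For the other stages, choose $t_0$ with $Q(t_0)\leq e^{-3}/(2c)$. Since $\tau(t_0)\leq t_0$, Eq.~\ref{stdBounds} and Markov's inequality show that each of them ends with $Y\geq3$ with probability at least $e^{-rt_0}/2$. Their mean number is bounded. Hence $\av K\leq n^\ast+O(1)$. Combining this with Eqs~\ref{lowerK} and \ref{Wald}, we find for fixed $r$ and $N\to\infty$
\begin{equation}\label{loglog}
\boxed{\;\av{\left|K-\log_2\ln N\right|}=O(1),\qquad\av T=\frac{\log_2\ln N}{r}+O(1).\;}
\end{equation}
Constant-rate resetting thus uses, up to a bounded difference, the smallest number of resets compatible with stages of bounded mean duration.

The time $T$ lies between points number $K$ and $K+1$ of the Poisson process, and $K-n^\ast$ is tight. So $rT$ differs from a sum of $\lfloor n^\ast\rfloor$ independent unit exponentials by a tight amount. It follows that $(rT-n^\ast)/\sqrt{n^\ast}$ converges in law to a standard Gaussian variable.

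\section{Model A under resetting}

\subsection{The master equation at finite size}

We consider constant-rate resetting until Section~\ref{secOptimal}. Let $\Lop$ be the generator, and $\Lop_0$ its part due to moves. At level $k$, an active box with $x$ particles loses one at rate $x$ and gains one at rate $(N-x)/k$. Therefore
\begin{equation}\label{master}
\begin{split}
\Lop_0n_1&=2n_2-\left(1+\frac{N-1}{k}\right)n_1,\\
\Lop_0n_2&=3n_3+\frac{N-1}{k}n_1-\left(2+\frac{N-2}{k}\right)n_2 .
\end{split}
\end{equation}
A reset sets $n_1=k$ and $n_2=0$, except that one of these is larger by one when $N-k\leq2$.

Let $T_m$ be the first time at which $M=m$, so that $T=T_1$. For a function $f$ of the configuration, write $[f]=\av{\int_0^{T_m}f\,d\tau}$. The level drops by one at rate $n_1$, and each level is left exactly once. For any function $f$ of the level, this gives
\begin{equation}\label{compensator}
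[n_1f(k)]=\sum_{k=m}^{N-1}f(k).
\end{equation}

Let $y=n_1/k$, with $y=0$ in the ground state. Its initial value is $N/(N-1)$, and $y\leq1$ after the first move. We have
\begin{equation}\label{Ly}
\Lop y=\frac{\Lop_0n_1}{k}+R+r(1-y)+\frac{r}{N-1}\mathbf 1_{k=N-1},
\end{equation}
where $R\geq0$ accounts for the change of the denominator. For $k\geq2$, each move that empties a box contributes to $R$ its rate times $n_1'/(k(k-1))$, where $n_1'\in\{n_1-1,n_1-2\}$ is the new value of $n_1$. For $k=1$ we have $R=0$. In both cases $R=y^2+O(n_1/k^2)$.

Dropping non-negative terms in Eq.~\ref{Ly} gives $\Lop y\geq r-n_1\left(N/k^2+(r+1)/k\right)$. Dynkin's formula gives $[\Lop y]\leq0$. By Eq.~\ref{compensator}, for all $N$, $m$ and $r$,
\begin{equation}\label{upperA}
r\av{T_m}\leq\sum_{k=m}^{N-1}\left(\frac N{k^2}+\frac{r+1}{k}\right).
\end{equation}

\subsection{Relaxation beyond the adiabatic approximation}

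In this subsection $r$ is fixed, and all constants depend only on $r$. Put $w=1/N+1/k^2$. We write $f\equiv f'$ if
\begin{equation}\label{negligible}
|f-f'|\leq Cw\left(n_1+n_2+n_3+k^2/N\right)
\end{equation}
at all levels $k\geq1$. Let us show that this implies $[\,|f-f'|\,]=O(1)$.

Eq.~\ref{compensator} gives $[wn_1]=O(1)$. Eq.~\ref{upperA} gives $\av{T_j}\leq CN/j$, and $T_j$ is the time spent at levels $k\geq j$. Hence
\begin{equation}
[wk^2/N]\leq\frac{1}{N^2}\sum_{j=1}^{N-1}(2j-1)\av{T_j}+\frac{\av T}{N}=O(1).
\end{equation}
To treat $n_2$ and $n_3$, let $Z=\sum_i2^{-x_i}$, summed over the active boxes. Then $n_2+n_3\leq8Z$ and $Z\leq k$. Using $x2^{-x}\leq1/2$, we find
\begin{equation}
\Lop Z\leq\sum_i2^{-x_i}\left(x_i-\frac{N-x_i}{2k}\right)+rk\leq Ck-\frac{N}{2k}Z .
\end{equation}
Consider the bounded function $(kw/N)Z$, set to zero in the ground state. When the level drops from $k\geq2$, the prefactor grows by at most $1/(Nk(k-1))$, and the new value of $Z$ is at most $k-1$. Therefore
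\begin{equation}
\Lop\left(\frac{kw}{N}Z\right)\leq C\frac{wk^2}{N}-\frac{wZ}{2}+wn_1 .
\end{equation}
Dynkin's formula gives $[wZ]=O(1)$, which completes the argument.

Eqs~\ref{master} and \ref{Ly} now yield
\begin{align}
\Lop y&\equiv r-\frac{Nn_1}{k^2}-(r+1)y+\frac{2n_2}{k}+y^2,\label{rel1}\\
\Lop(n_2/N)&\equiv y-\frac{n_2}{k},\label{rel2}\\
\Lop(n_1/N)&\equiv\frac{rk}{N}-y,\label{rel3}\\
\Lop(n_1y/N)&\equiv\frac{rk}{N}-2y^2 .\label{rel4}
\end{align}
The first three relations are immediate. For the last, a move changes $n_1$ by at most $2$, so
\begin{equation}
\frac{\Lop_0(n_1^2)}{Nk}=\frac{2n_1\Lop_0n_1+O(n_2+Nn_1/k)}{Nk}\equiv-2y^2 .
\end{equation}
The change of the denominator $k$ contributes $O(n_1/N)$, and resets contribute $rk/N+O((n_1+1)/N)$. This proves Eq.~\ref{rel4}.

The terms $n_2/k$, $y^2$ and $rk/N$ cancel in the following combination:
\begin{equation}
\Lop\left(y+\frac{2n_2}{N}+\frac{n_1(y-1)}{2N}\right)\equiv r-n_1\left(\frac N{k^2}+\frac{r-3/2}{k}\right).
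\end{equation}
The function on which $\Lop$ acts is bounded. By Eqs~\ref{Dynkin} and \ref{compensator}, uniformly in $N$ and in $1\leq m\leq N$,
\begin{equation}\label{twoTerms}
\boxed{\;r\av{T_m}=\sum_{k=m}^{N-1}\left(\frac N{k^2}+\frac{r-3/2}{k}\right)+O(1).\;}
\end{equation}
The case $m=1$ is the mean relaxation time:
\begin{equation}
\av T=\frac{\pi^2N}{6r}+\left(1-\frac3{2r}\right)\ln N+O(1).
\end{equation}
For densities $\Lambda=N/m\leq\sqrt N$, a range that includes the thermodynamic limit, we obtain
\begin{equation}\label{exactDensity}
r\av{T_m}=\Lambda+\left(r-\tfrac32\right)\ln\Lambda+O(1).
\end{equation}

The same relations control the fluctuations. Let $B=N\sum_{j=k+1}^{N-1}j^{-2}$, so that $\Lop B=Nn_1/k^2$, and $B=\Lambda+O(1+\Lambda^2/N)$ at time $T_m$. Eqs~\ref{compensator} and \ref{rel2} show that $[y]$, $[y^2]$ and $[n_2/k]$ are $O(1+\ln\Lambda)$. By Eq.~\ref{rel1}, so is $[\,|\Lop(y+B)-r|\,]$. The variance at $T_m$ of the martingale $y+B-\int\Lop(y+B)d\tau$ is the mean sum of its squared jumps. These come from resets, changes of $n_1$ and changes of level, so the variance is at most
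\begin{equation}
C\left[1+\frac{n_2+Nn_1/k}{k^2}+\frac{N^2n_1}{k^4}\right]=O\left(\Lambda+\frac{\Lambda^3}{N}\right).
\end{equation}
Thus $\av{|rT_m-\Lambda|}=O(\sqrt{\Lambda+\Lambda^3/N})$ for every $m$. As the density is monotone, $\lambda(\tau)/(r\tau)\to1$ in probability whenever $\tau\to\infty$ and $\tau/N\to0$.

We can now test the adiabatic approximation. After the substitution $p=1-e^{-\tau}$ in its integral, Eq.~(55) of \cite{Grange} becomes
\begin{equation}
\begin{split}
\frac{d\Lambda}{d\tau}&=r\int_0^1e^{-\Lambda p}\left\{\Lambda(1-p)^r+\Lambda^2p^2(1-p)^{r-1}\right\}dp\\
&=r\left(1-\frac{r-2}{\Lambda}+O(\Lambda^{-2})\right),
\end{split}
\end{equation}
where the expansion follows from Watson's lemma. It predicts $r\tau=\Lambda+(r-2)\ln\Lambda+O(1)$. By Eq.~\ref{exactDensity} the leading term is correct, but the mean time is underestimated by $(\ln\Lambda)/(2r)+O(1)$.

\subsection{The time spent at one level}\label{secLevel}

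From now on $r$ may depend arbitrarily on $N$. Let $D_k$ be the time spent at level $k$. We construct a function of the configuration whose drift during this time is exactly constant.

Let $\mathcal A$ be the generator of the Ehrenfest chain on $\{0,\dots,N\}$, with downward rate $x$ and upward rate $(N-x)/k$. It describes $N$ independent particles that leave a box at rate $1$ and enter it at rate $1/k$. Put
\begin{equation}
q=\frac{k}{k+1},\qquad v=e^{-\tau/q},\qquad a=q(1-v),\qquad b=a+v .
\end{equation}
A particle is outside the box at time $\tau$ with probability $a$ if it started inside, and $b$ otherwise. The resolvent $G(x)=\int_0^\infty e^{-r\tau}a^xb^{N-x}d\tau$ therefore satisfies $\mathcal AG=rG$ for $x\geq1$. Define $\psi(x)=G(x)-G(N)$ and $\eta=rG(N)$. The function $\psi$ is non-negative and decreasing, and
\begin{equation}\label{eigen}
\mathcal A\psi(x)=r\psi(x)+\eta,\qquad x\geq1 .
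\end{equation}
We have $b^N-a^N\leq Nvb^{N-1}$ and $a\leq\min(q,\tau)$. Moreover $(1-v)^N\geq1-1/N$ for $\tau\geq2\ln N$. Hence, for all $k$ and $r$,
\begin{equation}\label{crude}
\psi(0)\leq N,\qquad\left(1-\frac1N\right)N^{-2r}q^N\leq\eta\leq\min\left(q^N,\frac{q^{N-1}}{r}\right).
\end{equation}

Let $\Phi=\sum_i\psi(x_i)/\psi(0)$, summed over the $k+1$ boxes that are active on entering level $k$. The term $r\Phi$ produced by Eq.~\ref{eigen} cancels the term $-r\Phi$ produced by resets. Until the level is left,
\begin{equation}\label{constantDrift}
\Lop\Phi=\Gamma_k:=\frac{rk\psi(1)+r\psi(N-k)+(k+1)\eta}{\psi(0)} .
\end{equation}

Now fix $k$, put $s=r+N/k$, and let $N\to\infty$ along any sequence of rates. In the integral for $\psi(x)$, the range $\tau\geq1$ contributes at most $Ne^{-r}b(1)^{N-1}$, which is exponentially small in $s$. On $[0,1]$ we have $a=\tau+O(\tau^2)$, $\ln b=-\tau/k+O(\tau^2)$, and $b\leq e^{-c_k\tau}$ for some $c_k>0$. The substitution $\tau=p/s$ and dominated convergence give
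\begin{equation}\label{psiAsym}
\psi(x)\sim\frac{1}{s^{x+1}}\int_0^\infty p^xe^{-p}dp=\frac{x!}{s^{x+1}},\qquad x=0,1,2 .
\end{equation}
As the sequence of rates was arbitrary, this holds uniformly in $r$. Since $\psi(N-k)\leq\psi(2)$, we obtain $\Gamma_k\sim rk/s+(k+1)s\eta$. Let us define
\begin{equation}\label{dk}
\nu_k=N\left(\frac k{k+1}\right)^{N-1},\qquad d_k=\frac1k+\frac1{rk^2/N+\nu_k}.
\end{equation}
If $r\geq1/N$, Eq.~\ref{crude} gives $s^2\eta/r\leq(1+N^2)^2q^{N-1}\to0$, and $\nu_k=o(r/N)$. Then $1/\Gamma_k\sim s/(rk)\sim d_k$. If $r\leq1/N$, then $s\sim N/k$ and $\eta\sim q^N$, so $\Gamma_k\sim rk^2/N+\nu_k$, which tends to zero. In both cases $\Gamma_kd_k\to1$.

Put $\varepsilon=(k+1)\psi(1)/\psi(0)=O(1/N)$. We have $0\leq\Phi\leq\varepsilon$ during the level, and $1\leq\Phi\leq1+\varepsilon$ when it is left. Dynkin's formula for $\Phi$, and for $e^{-p\tau}\Phi$ with $p>0$, gives
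\begin{equation}
\Gamma_k\av{D_k}=1+O(\varepsilon),\qquad\av{e^{-pD_k}}=\frac{\Gamma_k}{p}\left(1-\av{e^{-pD_k}}\right)+O(\varepsilon).
\end{equation}
Thus $\av{e^{-pD_k}}=\Gamma_k/(\Gamma_k+p)+O(\varepsilon)$. For each fixed $k$, the ratio $D_k/d_k$ converges in law to a unit exponential, and its mean tends to one. Both limits are uniform in $r$ and in the configuration in which the level is entered.

\subsection{The law of the relaxation time at all rates}

Let $S_k(\tau)$ be the probability that $D_k>\tau$, given the past on entering level $k$. It is continuous in $\tau$, so the variables $\Ex_k=-\ln S_k(D_k)$ are independent unit exponentials. Given the past, $D_k$ and $\Ex_k$ are coupled through their quantiles. For non-negative variables, convergence in law and of the means implies $L^1$ convergence of the quantile functions. Section~\ref{secLevel} therefore gives, for each fixed $k$,
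\begin{equation}\label{lowLevels}
\sup_{r>0}\av{|D_k/d_k-\Ex_k|}\to0 .
\end{equation}

It remains to control the levels $k\geq m$, for fixed $m\geq2$. For large $N$ and $2\leq k<N$ we have $\nu_k/\nu_1\geq(4/3)^{N-1}\geq k^2$. Hence
\begin{equation}\label{dTail}
d_k\leq d_1,\qquad\sum_{k=m}^{N-1}\left(d_k-\frac1k\right)\leq\frac{2d_1}{m}.
\end{equation}
A level $k\leq N-2$ is left at rate $n_1\leq k$, which implies $D_k\geq\Ex_k/k$. At the top level, $D_{N-1}=\Ex_{N-1}/N$. Consequently
\begin{equation}\label{highLevels}
\av{\left|T_m-\sum_{k=m}^{N-1}\frac{\Ex_k}{k}\right|}\leq\av{T_m}-\sum_{k=m}^{N-1}\frac1k+\frac{2}{N(N-1)} .
\end{equation}

If $r\geq N\nu_1$, then $d_1\geq N/(2r)$. By Eq.~\ref{upperA}, the right-hand side of Eq.~\ref{highLevels} is at most $4N/(rm)+o(1)\leq8d_1/m+o(1)$.

If $r<N\nu_1$, then $d_1\geq2^{N-2}/N$ and $N^{-2r}\to1$. As $\Phi\leq k+1$, Eqs~\ref{constantDrift} and \ref{crude} give $\av{D_k}\leq\psi(0)/\eta\leq2N(3/2)^N$ for large $N$ and all $k\geq2$. The right-hand side of Eq.~\ref{highLevels} is then $o(d_1)$.

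We add these estimates to Eqs~\ref{lowLevels} and \ref{dTail}, recall that $d_1\geq1$, and let $N$ and then $m$ tend to infinity. With $d_k$ given by Eq.~\ref{dk}, the result is
\begin{equation}\label{uniformLaw}
\boxed{\;\lim_{N\to\infty}\ \sup_{r>0}\ \frac1{d_1}\av{\left|T-\sum_{k=1}^{N-1}d_k\Ex_k\right|}=0 .\;}
\end{equation}
The first term of the sum already fluctuates on the scale $d_1$, so the error is negligible on the scale of the fluctuations.

Suppose first that $r\geq e^{-o(N)}$. Each fixed $\nu_k$ is then negligible compared with $r/N$. By dominated convergence, $d_k$ can be replaced by $1/k+N/(rk^2)$ in Eq.~\ref{uniformLaw}. In particular
\begin{equation}
\av T\sim\ln N+\frac{\pi^2N}{6r}.
\end{equation}
The sum $\sum_{k<N}\Ex_k/k$ has the law of the maximum of $N-1$ unit exponentials. For $r\gg N$, the difference $T-\ln N$ therefore has a standard Gumbel limit. For $r\ll N$, which includes fixed rates, $r(T-\ln N)/N$ converges in law to $\sum_{k\geq1}\Ex_k/k^2$. This variable has a classical theta distribution \cite{BPY}:
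\begin{equation}
\Prob\left(\frac rN(T-\ln N)\leq x\right)\to\sum_{j\in\mathbb Z}(-1)^je^{-j^2x},\qquad x>0 .
\end{equation}

Suppose next that $r=e^{-\alpha N}$ with $\alpha\geq0$, and put $\alpha_k=\ln(1+1/k)$. The ratio $N\nu_k/r$ tends to zero if $\alpha_k>\alpha$, and to infinity otherwise. Eqs~\ref{uniformLaw} and \ref{Wald} give
\begin{equation}\label{staircase}
\frac{rT}{N}\xrightarrow{\ \text{law}\ }\sum_{k:\,\alpha_k>\alpha}\frac{\Ex_k}{k^2},\qquad
\frac{\av K}{N}\to\kappa(\alpha):=\sum_{k:\,\alpha_k>\alpha}\frac1{k^2}.
\end{equation}
There is a transition at each $\alpha_k$. Beyond it, the barrier at level $k$ is crossed spontaneously before a reset succeeds. For $\alpha\geq\ln2$, Eq.~\ref{uniformLaw} reduces to an exponential law of mean $2^{N-1}/N$, in agreement with the scale found without resetting \cite{Lipowski,MK}.

\subsection{The minimal number of resets}\label{secOptimal}

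Consider any sequence of protocols with $\av T\leq e^{\alpha N+o(N)}$, where $\alpha\geq0$. Fix a level $k$ with $\alpha_k>\alpha$, and let $K_k$ be the number of resets made at this level. Define $\psi$ and $\Phi$ as in Section~\ref{secLevel}, with the auxiliary parameter $\rho=1/(1+\av T)$ in place of $r$.

For $N>k+1$, some box holds at least two particles. Throughout the level, Eq.~\ref{psiAsym} thus gives
\begin{equation}
0\leq\Phi\leq\delta:=\frac{k\psi(1)+\psi(2)}{\psi(0)}\sim\frac{k^2}{N}.
\end{equation}
A reset, to whichever configuration, raises $\Phi$ by at most $\delta$. Between resets, by Eq.~\ref{eigen}, the drift of $\Phi$ is $\rho\Phi+(k+1)\eta/\psi(0)$. For large $N$ this is at most $\rho\delta+2\nu_k$, by Eqs~\ref{crude} and \ref{psiAsym}. As $\Phi$ is at most $\delta$ on entering the level and at least $1$ on leaving it, optional stopping gives
\begin{equation}
1\leq\delta+\delta\av{K_k}+(\rho\delta+2\nu_k)\av T\leq\delta\left(2+\av{K_k}\right)+2\nu_k\av T .
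\end{equation}
The last term tends to zero because $\alpha_k>\alpha$. Hence $\liminf\av{K_k}/N\geq1/k^2$. Summing over any finite set of such levels, we conclude that
\begin{equation}\label{optimalA}
\boxed{\;\av T\leq e^{\alpha N+o(N)}\quad\Longrightarrow\quad\liminf_{N\to\infty}\frac{\av K}{N}\geq\kappa(\alpha).\;}
\end{equation}
By Eq.~\ref{staircase}, constant-rate resetting with $r=e^{-\alpha N}$ satisfies the hypothesis and attains the bound, for every $\alpha\geq0$. In particular, the minimal cost of relaxing in subexponential mean time is $\kappa(0)=\pi^2/6$ resets per particle.

\section{Conclusion}

We have derived the relaxation times of two models with entropy barriers under resetting, directly from their microscopic rules. The lower bounds cover all energy-preserving protocols, so they measure the barriers themselves by the number of interventions needed to cross them.

In model B a reset roughly squares the fraction of active boxes. The accumulation of resets in the prescription of \cite{Grange} is therefore far more than is needed: $\log_2\ln N+O(1)$ resets are necessary and sufficient for a bounded mean relaxation time. A constant rate uses the same number without any monitoring of the energy, at the price of a doubly logarithmic time. We have not determined the optimal prefactor in Eq.~\ref{budget}.

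In model A a reset at high density raises the density by about one unit, and most of the time is spent with only a few active boxes. The relaxation time is asymptotically a sum of independent exponential variables, at all rates. The minimal number of resets per particle, as a function of the exponential growth rate allowed for the time, is a staircase of partial sums of $\sum_kk^{-2}$. Neither feedback nor another choice of resetting configuration can lower it.

\end{document}
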